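\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\wh}{\widehat}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Cr}{C^{\mathrm{red}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Heis}{Heis}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\title{A classification of generalised $J$-groups via finite quotients}
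\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $J$-groups of Achar and Aubert are abstract analogues of rank two complex reflection groups, and several families of them have been classified up to isomorphisms preserving reflections. We classify all non-abelian generalised $J$-groups up to abstract isomorphism, and we show that the finitely generated ones are distinguished from one another by their finite quotients. We then compare an infinite finitely generated $J$-group $H$ with arbitrary finitely generated residually finite groups. Every such group with the same finite quotients as $H$ has an infinite cyclic center, and $H$ is profinitely rigid if and only if the planar group $H/Z(H)$ is. In particular, the quotient of the $3$-strand braid group by the relation $\sigma_1^k=1$ is profinitely rigid for $k=6,8,10,12$.
\end{abstract}

\maketitle
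\tableofcontents

\section{Introduction}

Finite real reflection groups are the finite members of a family defined by generators and relations, that of Coxeter groups. Achar and Aubert \cite{AA} found a similar description of the complex reflection groups of rank two: they are the finite members of the family of $J$-groups. We work with the following extension of their definition.

\begin{definition}\label{defJ}
For a tuple $K=(k_1,\dots,k_r)$ of positive integers, let
\[
J(K)=\langle s_1,\dots,s_r\mid s_i^{k_i}=1,\ z:=s_1\cdots s_r\text{ is central}\rangle,\qquad \Delta(K)=J(K)/\langle z\rangle .
\]
If $K'=(k'_1,\dots,k'_r)$ with $k_i'\mid k_i$ for all $i$, the normal closure $H=J(K;K')$ of the elements $s_i^{k'_i}$ in $J(K)$ is a \textbf{generalised $J$-group}. Its set of \textbf{reflections} $R(H)$ consists of the conjugates in $J(K)$ of the non-trivial powers of the $s_i^{k'_i}$. An isomorphism $H_1\to H_2$ is a \textbf{reflection isomorphism} if it maps $R(H_1)$ onto $R(H_2)$. We write $C(H)$ for the multiset of columns $\binom{k_i}{k'_i}$.
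\end{definition}

The $J$-groups of \cite{AA} correspond to $r=3$, with $k_i\geq2$ and pairwise coprime $k'_i$. Among them are Haladjian's $J$-reflection groups $W_b^c(k,bn,cm)=J(k,bn,cm;1,n,m)$, and for $b=c=1$ Gobet's toric reflection groups $W(k,n,m)$. Extending results of \cite{AA} and \cite{Go}, Haladjian gave presentations of $J$-reflection groups, computed their center and classified them.

\begin{theorem}[\cite{Ha}]\label{thmHa}
There is a reflection isomorphism between two $J$-reflection groups $H_1$ and $H_2$ if and only if $C(H_1)=C(H_2)$.
\end{theorem}

Garnier and Haladjian \cite{GH} later introduced generalised $J$-groups, determined which of them are finitely generated, and classified those up to reflection isomorphism. In all these classifications the set of reflections is part of the data. Our first result shows that it can be forgotten, and that for a finitely generated group the set of finite quotients already suffices. The invariants $\Cr(H)$ and $D(H)$ are computed directly from the parameters (Definition \ref{defred}).

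\begin{theorem}[Theorem \ref{classif}]\label{introA}
Let $H_1,H_2$ be non-abelian generalised $J$-groups.
\begin{enumerate}
\item If they are isomorphic, there is a reflection isomorphism between them.
\item If they are finitely generated, they are isomorphic if and only if they have the same finite quotients.
\item If they are infinite and finitely generated, they are isomorphic if and only if $\Cr(H_1)=\Cr(H_2)$. If they are not finitely generated, they are isomorphic if and only if $D(H_1)=D(H_2)$.
\end{enumerate}
\end{theorem}

Our main result drops the assumption that the second group is a $J$-group. A finitely generated residually finite group is \textbf{profinitely rigid} if it is isomorphic to every finitely generated residually finite group having the same finite quotients.

\begin{theorem}[Theorem \ref{main}]\label{introB}
Let $H$ be an infinite finitely generated generalised $J$-group, and let $\Lambda$ be any finitely generated residually finite group with the same finite quotients as $H$.
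\begin{enumerate}
\item The center of $\Lambda$ is infinite cyclic, and $\Lambda/Z(\Lambda)$ is residually finite with the same finite quotients as $H/Z(H)$.
\item We have $\Lambda\cong H$ if and only if $\Lambda/Z(\Lambda)\cong H/Z(H)$.
\end{enumerate}
Moreover, $H$ is profinitely rigid if and only if $H/Z(H)$ is.
\end{theorem}

The difficulty in (1) is to show that $\Lambda$ has any central element at all. The center of a profinite completion need not meet the group, as $\SL_3(\Z)$ shows \cite[Section 2]{BRS}.

The quotient $H/Z(H)$ is a Euclidean or Fuchsian group $\Delta(A)$. Combining Theorem \ref{introB} with the work of Bridson, McReynolds, Reid and Spitler \cite{BMRS}, we obtain profinitely rigid $J$-groups over the four Euclidean groups and over ten hyperbolic triangle groups (Corollary \ref{rigidlist}). We do not prove that all $J$-groups are profinitely rigid. By Theorem \ref{introB}, that problem is equivalent to the following case of an open problem raised in \cite{BMRS}.

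\begin{question}
Is every Fuchsian group $\Delta(A)$ profinitely rigid?
\end{question}

Let us describe the closest earlier work. Section 2 rests on the classical calculus of Seifert invariants. It uses nothing from \cite{GH} but overlaps with it, and we claim no priority for that section. Wilkes \cite{Wi} determined when two closed orientable Seifert manifold groups have the same finite quotients, and Piwek \cite{Pi} studied central extensions of $2$-orbifold groups by $\Z^n$. Our Proposition \ref{relative} is of the same nature and follows the outline of \cite{Wi}. Bridson, Reid and Spitler \cite{BRS} proved that Seifert manifold groups over the ten triangle groups above are profinitely rigid. Those groups are torsion-free, and the proof relies on the arithmetic of the particular bases, whereas Theorem \ref{introB} holds over every base. Finally, Jaikin-Zapirain \cite{Ja} proved that a finitely generated residually finite group with the finite quotients of a free or surface group is residually $p$. That theorem is the model for Section 4.1, and we credit to it the idea of comparing a group with its residually $p$ quotients by means of $L^2$-Betti numbers and representation varieties.

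Section 2 describes the structure of generalised $J$-groups. Theorem \ref{introA} is proved in Section 3 and Theorem \ref{introB} in Section 4.

\section{Generalised $J$-groups}

\subsection{Definitions and preliminary results}

Entries $k_i=1$ can be added or removed without changing the groups. We have $J(K)/J(K;K')=J(K')$, and $s_i$ has order $k'_i$ in $J(K')$, as the abelianisation shows. Hence
\begin{equation}\label{refl}
\langle s_i\rangle\cap H=\langle s_i^{k'_i}\rangle\quad\text{and}\quad R(H)=R(J(K))\cap H\qquad\text{for }H=J(K;K').
\end{equation}

We use the following classical facts on $2$-orbifolds (see \cite[Section 2]{Sc}).

\begin{enumerate}
\item[(F1)] If $K=(n,m,1,\dots,1)$, then $J(K)=\Z/n\times\Z/m$ and $\Delta(K)=\Z/\gcd(n,m)$. If at least three entries exceed $1$, then $s_i$ has order $k_i$ in $\Delta(K)$. The group $\Delta(K)$ is infinite if and only if $\sum(1-1/k_i)\geq2$.
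\item[(F2)] An infinite $\Delta(K)$ is a discrete cocompact group of orientation-preserving isometries of the Euclidean or hyperbolic plane. Its maximal finite subgroups are the non-trivial point stabilisers, and their conjugacy classes are represented without repetition by the $\langle s_i\rangle$ with $k_i\geq2$. It is residually finite and centerless. It has a normal subgroup $\Sigma$ of finite index which is the fundamental group of a closed orientable surface, of genus $g=1$ in the Euclidean case and $g\geq2$ otherwise.
\item[(F3)] Let $N$ be a subgroup of an infinite $\Delta(K)$ generated by elements of finite order. The quotient of the plane by $N$ is a simply connected surface with cone points. If $N$ has finite index, this surface is a sphere and $N\cong\Delta(A)$, where $A$ lists the orders of the cone points. Otherwise it is a plane, and $N$ is the free product of the cyclic groups attached to the cone points.
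\end{enumerate}

\begin{lemma}\label{zinf}
If $\Delta(K)$ is finite, so is $J(K)$. If $\Delta(K)$ is infinite, then $z$ has infinite order in $J(K)$.
\end{lemma}

\begin{proof}
In the first case the derived subgroup of $J(K)$ is finite by Schur's theorem, and $J(K)^{\ab}$ is finite too. In the second, let $F=\Z/k_1*\cdots*\Z/k_r$ and let $R$ be the normal closure of $s_1\cdots s_r$ in $F$. Then $J(K)=F/[F,R]$ and $\langle z\rangle=R/[F,R]$. Since $H_2(F,\Z)=0$, the five-term exact sequence embeds $H_2(\Delta(K),\Z)$ in $\langle z\rangle$. As $\Delta(K)$ preserves the orientation, $H_2(\Delta(K),\Q)=H_2(\Sigma,\Q)=\Q$.
\end{proof}

\subsection{Central extensions of planar groups}

Let $A=(a_1,\dots,a_r)$ with all $a_i\geq2$ and $\Delta(A)$ infinite. Let $E$ be a central extension of $\Delta(A)$ by an infinite cyclic group $\langle h\rangle$. Lifting the generators, we get integers $\beta_i$ and $b$ such that
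\begin{equation}\label{presE}
E=\langle x_1,\dots,x_r,h\mid h\text{ is central},\ x_i^{a_i}=h^{\beta_i},\ x_1\cdots x_r=h^b\rangle .
\end{equation}

\begin{notation}
We put $d_i=\gcd(a_i,\beta_i)$, $p_i=a_i/d_i$, $\gamma_i=\beta_i/d_i$ and $e(E)=b-\sum\gamma_i/p_i$. The \textbf{type} $T(E)$ is the multiset of columns $\binom{a_i}{p_i}$.
\end{notation}

The preimage $\langle x_i,h\rangle$ of the $i$-th maximal finite subgroup of $\Delta(A)$ is isomorphic to $\Z\times\Z/d_i$, and its torsion subgroup is generated by $\tau_i=x_i^{p_i}h^{-\gamma_i}$. By (F2) we have $Z(E)=\langle h\rangle$, so $T(E)$ depends only on the isomorphism class of $E$. Also by (F2), every torsion element of $E$ is conjugate to a power of some $\tau_i$. Computing the determinant of the relations in \eqref{presE} gives
\begin{equation}\label{abel}
|E^{\ab}|=|e(E)|\,a_1\cdots a_r\ \text{ if }e(E)\neq0,\qquad |E^{\ab}|=\infty\ \text{ if }e(E)=0 .
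\end{equation}

\begin{lemma}\label{torsgen}
The group $E$ is generated by torsion elements if and only if at most two of the $p_i$ exceed $1$ and $|e(E)|\,p_1\cdots p_r=1$. In that case $E$ is determined up to isomorphism by $T(E)$.
\end{lemma}

\begin{proof}
The quotient of $E$ by the subgroup generated by its torsion elements is
\[
\overline E=\langle x_1,\dots,x_r,h\mid h\text{ is central},\ x_i^{p_i}=h^{\gamma_i},\ x_1\cdots x_r=h^b\rangle .
\]
It maps onto $\Delta(p_1,\dots,p_r)$, which is non-trivial if three of the $p_i$ exceed $1$. If at most two do, then $\overline E$ is generated by $h$ and a single $x_i$, so it is abelian. Its order is then $|e(E)|\,p_1\cdots p_r$, or is infinite if $e(E)=0$. This proves the equivalence.

Suppose that these conditions hold. Replacing $(x_i,x_{i+1})$ by $(x_{i+1},x_{i+1}^{-1}x_ix_{i+1})$ exchanges two consecutive pairs $(a_i,\beta_i)$. So we may list the columns in any prescribed order with $p_i=1$ for $i\geq3$. Inverting $h$ if necessary, we may assume $e(E)>0$. Replacing $x_i$ by $x_ih^j$ adds $jp_i$ to $\gamma_i$ and $j$ to $b$, so we can arrange that $\gamma_i=0$ for $i\geq3$ and that $b=0$. The condition on $e(E)$ becomes
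\[
\gamma_1p_2+\gamma_2p_1=-1 .
\]
Two solutions of this equation differ by $(jp_1,-jp_2)$ for some $j\in\Z$, and this change is realised by replacing $(x_1,x_2)$ by $(x_1h^j,x_2h^{-j})$. Thus \eqref{presE} can be brought to a form depending only on $T(E)$.
\end{proof}

\subsection{The structure of generalised $J$-groups}

\begin{definition}\label{defred}
Let $H=J(K;K')$, and let $l_i$ be the order of $s_i$ in $\Delta(K')$. If $\Delta(K')$ is finite, the multiset $\Cr(H)$ is obtained by taking, for each $i$,
\[
\frac{|\Delta(K')|}{l_i}\ \text{ copies of the column }\ \binom{k_i/l_i}{k'_i/l_i}
\]
and discarding the columns $\binom11$. If $\Delta(K')$ is infinite, we put $D(H)=\{k_i/k'_i\mid 1\leq i\leq r\}\setminus\{1\}$.
\end{definition}

The $l_i$ are given by (F1). For a $J$-reflection group, $\Delta(K')$ is trivial and $\Cr(H)=C(H)$.

\begin{proposition}\label{structure}
Let $H=J(K;K')$ be non-trivial, with $\Delta(K)$ infinite.
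\begin{enumerate}
\item The reflections of $H$ are exactly its non-trivial elements of finite order.
\item If $\Delta(K')$ is finite, then $H$ is a central extension of an infinite group $\Delta(A)$ by $\Z$, and $T(H)=\Cr(H)$.
\item If $\Delta(K')$ is infinite, then $H$ is the free product of countably infinitely many copies of $\Z/d$ for each $d\in D(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\fbox{(1)} By Lemma \ref{zinf}, $J(K)$ is an extension \eqref{presE} with all $\beta_i=0$. Its torsion elements are therefore the conjugates of powers of the $s_i$, and \eqref{refl} gives the claim.

\smallskip\noindent
\fbox{(2) and (3)} The image $N$ of $H$ in $\Delta(K)$ is the kernel of $\Delta(K)\to\Delta(K')$, and it is generated by torsion elements. For $k_i\geq2$, the $\Delta(K)$-orbit of the point fixed by $s_i$ splits into $[\Delta(K'):\langle s_i\rangle]$ orbits under $N$. The stabilisers in $N$ of these points are conjugate in $\Delta(K)$ to $\langle s_i^{l_i}\rangle$, which has order $k_i/l_i$.

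If $\Delta(K')$ is finite, then $H$ has finite index by Lemma \ref{zinf}. So $H\cap\langle z\rangle\cong\Z$, and $N\cong\Delta(A)$ by (F3). The preimage of $\langle s_i^{l_i}\rangle$ in $H$ is $H\cap\langle s_i,z\rangle$, whose torsion subgroup $H\cap\langle s_i\rangle$ has order $k_i/k_i'$. Since $H$ is normal, each of the $|\Delta(K')|/l_i$ orbits has $a=k_i/l_i$ and $d=k_i/k'_i$, hence $p=k'_i/l_i$. This proves (2).

If $\Delta(K')$ is infinite, then $H\cap\langle z\rangle=1$ by Lemma \ref{zinf} applied to $K'$, so $H\cong N$. Here $l_i=k'_i$, and each $i$ gives infinitely many orbits. Now (3) follows from (F3).
\end{proof}

The infinite finitely generated generalised $J$-groups are thus exactly the groups in case (2).

\section{Classification of generalised $J$-groups}

\subsection{Profinite completions}

We write $\wh G$ for the profinite completion of $G$, and identify a residually finite group with its image in $\wh G$. Two finitely generated groups have the same finite quotients if and only if their completions are isomorphic \cite{DFPR}. If $V$ is an open subgroup of $\wh G$, then $G\cap V$ has the same index in $G$, and its completion is $V$.

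\begin{lemma}\label{profDelta}
Let $\Delta=\Delta(A)$ be infinite. Then $\wh\Delta$ is centerless, and $\Delta\to\wh\Delta$ induces a bijection on conjugacy classes of finite subgroups, hence also on conjugacy classes of maximal finite subgroups.
\end{lemma}

\begin{proof}
For Fuchsian groups, the two statements are proved in \cite[Section 2.1]{BRS} and \cite[Theorem 5.1]{BCR}. In the Euclidean case, $\Delta=\Z^2\rtimes\Z/n$ and $\wh\Delta=\wh\Z^2\rtimes\Z/n$, where $\Z/n$ acts faithfully by rotations and $n\in\{2,3,4,6\}$. Let $M$ be $\Z^2$ or $\wh\Z^2$. For a non-trivial rotation $t$, the map $1-t$ is injective on $M$, so the center is trivial. The conjugacy classes of finite subgroups with image $\langle t\rangle$ in $\Z/n$ correspond to the orbits of $\Z/n$ on $M/(1-t)M$. This finite module is the same for both choices of $M$.
\end{proof}

\begin{notation}\label{notZ}
For $E$ as in \eqref{presE}, let $E_1$ be the preimage of the surface subgroup $\Sigma$ of (F2). Let $Z$ be the closure of $\langle h\rangle$ in $\wh E$. It is the kernel of the natural map $\pi\colon\wh E\to\wh{\Delta(A)}$. We write $\Heis(R)$ for the group of upper unitriangular $3\times3$ matrices over a ring $R$.
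\end{notation}

\begin{lemma}\label{profE}
There is a continuous morphism $\theta\colon\wh{E_1}\to\Heis(\wh\Z)$ which is injective on $Z$. The group $E$ is residually finite, and $Z(\wh E)=Z\cong\wh\Z$.
\end{lemma}

\begin{proof}
For some $\varepsilon\in\Z$ we have
\begin{equation}\label{presE1}
E_1=\Big\langle u_1,v_1,\dots,u_g,v_g,h\ \Big|\ h\text{ is central},\ \textstyle\prod_j[u_j,v_j]=h^\varepsilon\Big\rangle .
\end{equation}
Let $X,Y$ be the standard generators of $\Heis(\Z)$. Send $u_1,v_1,h$ to $X^\varepsilon,Y,[X,Y]$, and the other generators to $1$. The resulting morphism $\theta$ maps the procyclic group $Z$ onto the center $\wh\Z$ of $\Heis(\wh\Z)$, so it does so bijectively. The remaining claims follow from (F2) and Lemma \ref{profDelta}.
\end{proof}

\begin{proposition}\label{relative}
Let $H$ be an infinite finitely generated generalised $J$-group, and let $E$ be any central extension of an infinite group $\Delta(A)$ by $\Z$. If $\wh E\cong\wh H$, then $E\cong H$.
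\end{proposition}

\begin{proof}
By Lemmas \ref{profDelta} and \ref{profE}, the conjugacy classes of maximal finite subgroups of $\wh E/Z(\wh E)$ are represented by the images of the $\langle x_i\rangle$, of orders $a_i$. The preimage of the $i$-th one is $\langle x_i\rangle Z\cong\wh\Z\times\Z/d_i$. So $\wh E$ determines $T(E)$. The same applies to $H$ by Proposition \ref{structure}, whence $T(E)=T(H)$.

The group $H$ is generated by torsion elements, so $H^{\ab}$ is finite and $E^{\ab}\cong H^{\ab}$. By \eqref{abel} we get $|e(E)|=|e(H)|$. Hence $E$ satisfies the numerical conditions of Lemma \ref{torsgen}, because $H$ does, and that lemma gives $E\cong H$.
\end{proof}

\subsection{Classification of generalised $J$-groups}

\begin{theorem}\label{classif}
Let $H_1,H_2$ be non-abelian generalised $J$-groups.
\begin{enumerate}
\item If $H_1\cong H_2$, there is a reflection isomorphism $H_1\to H_2$. If they are infinite, every isomorphism is a reflection isomorphism.
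\item If both are finitely generated and they have the same finite quotients, then $H_1\cong H_2$.
\item If both are infinite and finitely generated, then $H_1\cong H_2$ if and only if $\Cr(H_1)=\Cr(H_2)$. If neither is finitely generated, then $H_1\cong H_2$ if and only if $D(H_1)=D(H_2)$.
\end{enumerate}
\end{theorem}

We record a consequence and some examples before turning to the proof.

\begin{corollary}
Two $J$-reflection groups $H_1,H_2$ have the same finite quotients if and only if $C(H_1)=C(H_2)$.
\end{corollary}

\begin{proof}
These groups are finitely generated and non-abelian \cite{Ha}. Combine parts (1) and (2) with Theorem \ref{thmHa}.
\end{proof}

\begin{example}
The multiset $C(H)$ is not an invariant in general. For instance, $J(4,3,5;2,3,5)$ is isomorphic to $J(2,\dots,2)$ with $30$ entries.

The hypotheses of the theorem are needed. The abelian groups $J(6)$ and $J(2,3)$ are isomorphic, but they have five and three reflections respectively. The groups $J(12,3,7;2,3,7)$ and $J(4,9,7;2,3,7)$ have $D=\{6\}$ and $D=\{2,3\}$, so they are not isomorphic. Yet the finite quotients of each are exactly the finite groups generated by elements of order dividing $6$.
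\end{example}

The finite case is a consequence of the Shephard--Todd classification. For the groups $G(m,p,2)$, the next lemma appears in \cite{BP}.

\begin{lemma}\label{finite}
Two isomorphic irreducible complex reflection groups of rank two are conjugate in $\mathrm{GL}_2(\mathbb C)$.
\end{lemma}

\begin{proof}
We use the list in \cite{LT}. The quotient by the center is dihedral for $G(m,p,2)$. It is $\mathfrak A_4$ for $G_4,\dots,G_7$, it is $\mathfrak S_4$ for $G_8,\dots,G_{15}$, and it is $\mathfrak A_5$ for $G_{16},\dots,G_{22}$. Within each of the last three families the orders are distinct, except for the pairs $G_8,G_{13}$ and $G_{10},G_{15}$. In both pairs, only the first group has a cyclic abelianisation.

The group $G(m,p,2)$ has order $2m^2/p$, and its center has index $2m/\gcd(2,p)$. If this index exceeds $4$, the diagonal subgroup is the only abelian subgroup of index $2$. Its exponent is $m$, so $m$ and $p$ are determined. There remain $G(4,2,2)$, of order $16$, and the groups $G(2,1,2)$ and $G(4,4,2)$, which are conjugate.
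\end{proof}

\begin{proof}[Proof of Theorem \ref{classif}]
\fbox{(1)} For infinite groups, this is Proposition \ref{structure}(1). Let $H=J(K;K')$ be finite and non-abelian. By Proposition \ref{structure} and (F1), $\Delta(K)$ is finite and $K$ has exactly three entries larger than $1$. By \cite{AA} (see also \cite[Section 2.1]{Ha}), $J(K)$ is then a complex reflection group of rank two, and $R(J(K))$ is its set of pseudo-reflections. By \eqref{refl}, $H$ is a complex reflection group whose pseudo-reflections form $R(H)$. It is irreducible because it is not abelian, so Lemma \ref{finite} applies.

\smallskip\noindent
\fbox{(2)} Both groups are residually finite by Lemma \ref{profE}. If one is finite, they are therefore isomorphic. Otherwise apply Proposition \ref{relative}.

\smallskip\noindent
\fbox{(3)} In the finitely generated case, $\Cr(H_i)=T(H_i)$ is an isomorphism invariant, and it determines $H_i$ by Lemma \ref{torsgen}. In the other case, Proposition \ref{structure}(3) shows that $D(H_i)$ determines $H_i$. Conversely, $D(H_i)$ is the set of orders of the maximal finite subgroups of this free product.
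\end{proof}

\section{Profinite rigidity of generalised $J$-groups}

\begin{theorem}\label{main}
Let $H$ be an infinite finitely generated generalised $J$-group and put $\Delta=H/Z(H)$. Let $\Lambda$ be a finitely generated residually finite group with $\wh\Lambda\cong\wh H$.
\begin{enumerate}
\item We have $Z(\Lambda)\cong\Z$, and $\Lambda/Z(\Lambda)$ is residually finite with completion $\wh\Delta$.
\item We have $\Lambda\cong H$ if and only if $\Lambda/Z(\Lambda)\cong\Delta$.
\item The group $H$ is profinitely rigid if and only if $\Delta$ is.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{rigidlist}
Let $H$ be an infinite finitely generated generalised $J$-group. Suppose that the upper entries of $\Cr(H)$ form, up to order, one of the tuples
\begin{gather*}
(2,2,2,2),\ (3,3,3),\ (2,4,4),\ (2,3,6),\\
(3,3,4),\ (3,3,5),\ (3,3,6),\ (2,5,5),\ (4,4,4),\\
(2,3,8),\ (2,3,10),\ (2,3,12),\ (2,4,5),\ (2,4,8).
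\end{gather*}
Then $H$ is profinitely rigid. In particular, this holds for
\[
W(k,2,3)=\langle \sigma_1,\sigma_2\mid \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\ \sigma_1^k=\sigma_2^k=1\rangle,\qquad k=6,8,10,12.
\]
\end{corollary}

\begin{proof}
The presentation of $W(k,2,3)$ is that of \cite[Theorem 2.12]{Go}. By Theorem \ref{main}, it suffices to know that $\Delta(A)$ is profinitely rigid for each listed tuple $A$. For the ten hyperbolic triples, this is proved in \cite{BMRS} (see also \cite[Section 1]{BRS}).

The Euclidean case is well known, and we recall the argument. Let $\Delta'$ be finitely generated and residually finite with completion $\wh\Z^2\rtimes\Z/n$. Then $\Delta'\cap\wh\Z^2$ is abelian with completion $\wh\Z^2$, so it is isomorphic to $\Z^2$. An element of $\Delta'$ mapping to a generator of $\Z/n$ has order $n$, and it acts on this lattice with order $n$ and determinant $1$. Cyclic subgroups of order $n$ of $\SL_2(\Z)$ are conjugate, so $\Delta'\cong\Delta(A)$.
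\end{proof}

\subsection{Finding central elements}

The main step towards Theorem \ref{main} is the following statement, in which $\varepsilon$ is arbitrary.

\begin{proposition}\label{dense}
Let $E_1$ be a central extension \eqref{presE1} of a surface group $\Sigma$ of genus $g\geq2$, and let $Z\cong\wh\Z$ be the kernel of $\pi\colon\wh{E_1}\to\wh\Sigma$. If $\Lambda$ is a finitely generated residually finite group with $\wh\Lambda=\wh{E_1}$, then $\Lambda\cap Z$ is dense in $Z$.
\end{proposition}

We divide the proof into two lemmas, which use the following notation.

\begin{notation}
For an open normal subgroup $U$ of $\wh\Sigma$, let $O(U)$ be the kernel of the map from $U$ to its largest pro-$2$ quotient. It is normal in $\wh\Sigma$ and contained in $O(\wh\Sigma)$. Put
\[
N_U=\Lambda\cap\pi^{-1}(O(U)),\qquad \Gamma_U=\Lambda/N_U .
\]
Thus $\Gamma_U$ is a finitely generated dense subgroup of $\wh\Sigma/O(U)$, and $N_U\subset N_{\wh\Sigma}$.
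\end{notation}

We need three facts about the first $L^2$-Betti number of a finitely generated group $\Gamma$.
\begin{enumerate}
\item[(L1)] If $\Gamma'$ has finite index in $\Gamma$, then $b_1^{(2)}(\Gamma')=[\Gamma:\Gamma']\,b_1^{(2)}(\Gamma)$ \cite{Lu}.
\item[(L2)] If $(\Gamma_j)$ is a descending chain of normal subgroups of finite index with trivial intersection, then $b_1^{(2)}(\Gamma)\geq\limsup b_1(\Gamma_j)/[\Gamma:\Gamma_j]$ \cite[Theorem 1.1]{LO}.
\item[(L3)] If $\Gamma$ is residually a finite $2$-group, then $b_1^{(2)}(\Gamma)\leq\dim\Hom(\Gamma,\F_2)$ (see \cite{EL}).
\end{enumerate}
For convenience we recall the proof of (L3). Take $d$ generators and put $b=\dim\Hom(\Gamma,\F_2)$. Choose $d-b$ relations with independent images in $\F_2^d$. For a finite $2$-quotient $P$ of $\Gamma$ the ring $\F_2[P]$ is local, so the Fox matrix of these relations has full rank over $\F_2[P]$, hence over $\Q[P]$. By L\"uck's approximation theorem \cite[Chapter 13]{Lu}, its von Neumann rank over $\Gamma$ is $d-b$. Therefore $b_1^{(2)}(\Gamma)\leq d-(d-b)=b$.

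\begin{lemma}\label{step1}
For every $U$, the closure of $N_U$ in $\wh{E_1}$ contains $Z$.
\end{lemma}

\begin{proof}
An open subgroup of index $i$ in $\wh\Sigma$ is the completion of a surface group with first Betti number $2+(2g-2)i$. Let $U=U_0\supset U_1\supset\cdots$ be the preimage of the Frattini series of the infinite pro-$2$ group $U/O(U)$. The $U_j$ are open and normal in $\wh\Sigma$, their intersection is $O(U)$, and their indices $i_j$ tend to infinity. Moreover $O(U_j)=O(U)$, since $U/U_j$ is a $2$-group.

The group $\Gamma_j=\Gamma_U\cap(U_j/O(U))$ has index $i_j$ in $\Gamma_U$ and is dense in the largest pro-$2$ quotient of $U_j$. Hence $b_1(\Gamma_j)\geq2+(2g-2)i_j$, and (L2) gives
\begin{equation}\label{lower}
b_1^{(2)}(\Gamma_U)\geq2g-2 .
\end{equation}

Let $V$ be an open normal subgroup of $\wh{E_1}$ containing $N_U$, and put $c=[Z:Z\cap V]$. We must show that $c=1$. Let $V_j=V\cap\pi^{-1}(U_j)$ and $m_j=[\wh\Sigma:\pi(V_j)]\geq i_j$. Since $Z\cap V_j=Z\cap V$, the subgroup $V_j$ has index $cm_j$. It contains $N_U$, so $\Gamma'_j=(\Lambda\cap V_j)/N_U$ has index $cm_j$ in $\Gamma_U$.

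The group $\Gamma_j'$ is residually a finite $2$-group, because it embeds in $U/O(U)$. It is also a quotient of $\Lambda\cap V_j$, whose completion $V_j$ is an extension of $\pi(V_j)$ by a procyclic group. Using \eqref{lower}, (L1) and (L3), we obtain
\[
(2g-2)\,c\,m_j\leq b_1^{(2)}(\Gamma'_j)\leq\dim\Hom(\Lambda\cap V_j,\F_2)\leq3+(2g-2)m_j .
\]
Letting $j$ tend to infinity gives $c=1$.
\end{proof}

\begin{lemma}\label{step2}
For every $U$, we have $\pi(N_{\wh\Sigma})\subset U$.
\end{lemma}

\begin{proof}
Choose $n\geq3$ and a representation $\rho\colon\wh\Sigma\to\SL_n(\F_2)$ with kernel $U$. Let $X$, $X_0$ and $Y$ be the affine $\F_2$-schemes of finite type whose points in an $\F_2$-algebra $R$ are the morphisms to $\SL_n(R)$ from $\Gamma_U$, $\Gamma_{\wh\Sigma}$ and $\Sigma$ respectively. Then $X_0$ is a closed subscheme of $X$, and $\rho$ defines a point of $X$ and a point of $Y$. Put $\delta=(2g-1)(n^2-1)$. Irreducible components will be taken over $\overline\F_2$.

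Let $R$ be finite. A point of $X(R)$ extends continuously to $\wh\Lambda=\wh{E_1}$, and the extension kills $Z$ by Lemma \ref{step1}. It therefore factors through $\wh\Sigma$. This gives injections, natural in the finite algebra $R$,
\begin{equation}\label{inj}
X(R)\hookrightarrow Y(R).
\end{equation}

\smallskip\noindent
\fbox{$X$ has at most one component of dimension $\geq\delta$.}
For $G=\SL_n(\F_q)$, the formula of Frobenius and Mednykh reads
\[
|Y(\F_q)|=|G|^{2g-1}\sum_{\chi\in\mathrm{Irr}(G)}\chi(1)^{2-2g}.
\]
By \cite[Theorem 1.1]{LS}, for fixed $n$ and $t>2/n$ the sum $\sum\chi(1)^{-t}$ tends to $1$ as $q\to\infty$. So \eqref{inj} gives $|X(\F_q)|\leq(1+o(1))q^\delta$. Let $q$ run through the powers of $2$ such that all components of $X$ are defined over $\F_q$. The Lang--Weil estimates \cite{LW} give $|X(\F_q)|=(\nu+o(1))q^{\dim X}$, where $\nu$ is the number of components of maximal dimension. Hence $\dim X\leq\delta$, and at most one component has dimension $\delta$.

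\smallskip\noindent
\fbox{The point $\rho$ lies on a component of $X$ of dimension $\geq\delta$.}
Let $R$ be a finite local $\F_2$-algebra with residue field $\F_2$. The kernel of $\SL_n(R)\to\SL_n(\F_2)$ is a $2$-group. So a morphism $\wh\Sigma\to\SL_n(R)$ lifting $\rho$ maps $U$ to a $2$-group and kills $O(U)$. It thus comes from a point of $X(R)$. Hence \eqref{inj} restricts to a natural bijection between the lifts of $\rho$ in $X(R)$ and those in $Y(R)$.

It follows that the completed local rings of $X$ and $Y$ at $\rho$ are isomorphic. Since $Y$ is a fibre of a morphism $\SL_n^{2g}\to\SL_n$, its dimension at each closed point is at least $\delta$. So $X$ has dimension at least $\delta$ at $\rho$.

\smallskip\noindent
\fbox{Conclusion.}
Apply the last argument with $\wh\Sigma$ in place of $U$ and the trivial representation in place of $\rho$. It shows that $X_0$ has a component of dimension at least $\delta$. This must be the unique component of $X$ of dimension $\delta$, so it contains $\rho$. Thus $\rho\circ\pi$ kills $N_{\wh\Sigma}$.
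\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
The open normal subgroups of $\wh\Sigma$ have trivial intersection, so Lemma \ref{step2} gives $N_{\wh\Sigma}\subset\Lambda\cap Z$. By Lemma \ref{step1}, the closure of $N_{\wh\Sigma}$ contains $Z$.
\end{proof}

\subsection{Passing to the quotient by the center}

From now on, Notation \ref{notZ} is applied to $E=H$, and $m$ denotes the index $[\Delta:\Sigma]$. The next proposition gives the remaining direction of Theorem \ref{main}(3).

\begin{proposition}\label{lift}
Let $\Delta'$ be a finitely generated residually finite group with $\wh{\Delta'}\cong\wh\Delta$. There is a finitely generated residually finite group $\Lambda$ with $\wh\Lambda\cong\wh H$ and $\Lambda/Z(\Lambda)\cong\Delta'$.
\end{proposition}

\begin{proof}
View $\Delta'$ inside $\wh\Delta$ and put $\Sigma'=\Delta'\cap\wh\Sigma$. Let $P=\pi^{-1}(\Delta')$, $P_1=\pi^{-1}(\Sigma')$ and $B=[P,P]\cap Z$.

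We first make an observation. Let $Z_0$ be $Z$ or a finite quotient of $Z$, and let $G_0$ be the corresponding quotient of $\wh H$. Suppose that $G\subset G_0$ has image $\Delta'$ in $\wh\Delta$ and meets $Z_0$ in a dense cyclic subgroup. Then
\begin{equation}\label{obs}
\wh G\to G_0\ \text{ is an isomorphism.}
\end{equation}
Indeed, $\wh G$ is an extension of $\wh{\Delta'}=\wh\Delta$ by a quotient of $\wh{G\cap Z_0}$, and $\wh{G\cap Z_0}\to Z_0$ is an isomorphism.

\smallskip\noindent
\fbox{$B$ is cyclic.}
Write $\gamma_i(\cdot)$ for the lower central series. Since $\wh{\Sigma'}=\wh\Sigma$, we have $(\Sigma')^{\ab}\cong\Z^{2g}$, and the nilpotent groups $\Sigma'/\gamma_3(\Sigma')$ and $\Sigma/\gamma_3(\Sigma)$ have the same Hirsch length. So the kernel $L$ of the commutator map $\bigwedge^2(\Sigma')^{\ab}\to\gamma_2(\Sigma')/\gamma_3(\Sigma')$ has rank one, as it does for $\Sigma$. Hence $L$ is cyclic.

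For $y,y'\in P_1$, the element $\theta([y,y'])$ is central in $\Heis(\wh\Z)$ and depends only on the images $\bar y,\bar y'$ in $(\Sigma')^{\ab}$. This defines a morphism $\omega$ on $\bigwedge^2(\Sigma')^{\ab}$. If $c=\prod[y_j,y'_j]$ lies in $Z$, with $y_j,y'_j\in P_1$, then $\sum\bar y_j\wedge\bar y'_j\in L$, and so $\theta(c)\in\omega(L)$. As $\theta$ is injective on $Z$, the group $[P_1,P_1]\cap Z$ is cyclic.

The transfer $P\to P_1^{\ab}$ kills $[P,P]$ and sends $c\in Z$ to the class of $c^m$. So $c\mapsto c^m$ maps $B$ into $[P_1,P_1]\cap Z$. This map is injective because $Z$ is torsion-free, hence $B$ is cyclic.

\smallskip\noindent
\fbox{The closure of $B$ is open in $Z$.}
Suppose that $B$ lies in the open subgroup $Z^n$ of index $n$. Then $Z/Z^n$ embeds in the abelianisation of the finitely generated group $P/Z^n$. By \eqref{obs}, the completion of $P/Z^n$ is $\wh H/Z^n$, so $n\leq|H^{\ab}|$. Thus only finitely many open subgroups of $Z$ contain $B$.

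\smallskip\noindent
\fbox{Construction of $\Lambda$.}
By the two previous steps, $B=\langle c^n\rangle$ for some $n\geq1$ and some topological generator $c$ of $Z$. The abelian group $P/[P,P]\langle c\rangle$ contains $Z/\langle c\rangle\cong\wh\Z/\Z$. This subgroup is divisible, so it has a complement. Let $\Lambda\subset P$ be the preimage of a complement.

Then $\Lambda\cap Z=\langle c\rangle$ and $\pi(\Lambda)=\Delta'$. Hence $\Lambda$ is finitely generated, and it is residually finite as a subgroup of $\wh H$. By \eqref{obs} we have $\wh\Lambda\cong\wh H$. Finally $Z(\Lambda)=\Lambda\cap Z(\wh H)=\langle c\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\fbox{(1)} Identify $\wh\Lambda$ with $\wh H$ and put $\Lambda_1=\Lambda\cap\wh{E_1}$, so that $\wh{\Lambda_1}=\wh{E_1}$. By Lemma \ref{profE} and the density of $\Lambda$, we have $Z(\Lambda)=\Lambda\cap Z=\Lambda_1\cap Z$. We claim that this group is dense in $Z$. If $g\geq2$, this is Proposition \ref{dense}.

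Let $g=1$. Then $\varepsilon\neq0$ in \eqref{presE1}. Indeed, otherwise the transfer $H\to E_1^{\ab}$ would send $h$ to the element $h^m$ of infinite order, whereas $H^{\ab}$ is finite. The group $[\Lambda_1,\Lambda_1]$ is a dense subgroup of the closure $Z^\varepsilon$ of $[E_1,E_1]=\langle h^\varepsilon\rangle$. The finitely generated abelian group $\Lambda_1^{\ab}$ contains the torsion subgroup of its completion $\wh{E_1}/Z^\varepsilon$, which is $Z/Z^\varepsilon$. So $\Lambda_1\cap Z$ maps onto $Z/Z^\varepsilon$ and contains a dense subgroup of $Z^\varepsilon$. The claim follows.

Consequently $\Lambda/Z(\Lambda)$ embeds in $\wh\Delta$, and its completion is $\wh\Lambda/Z=\wh\Delta$.

It remains to see that $Z(\Lambda)$ is cyclic. The restriction of $\theta$ to $\Lambda_1$ factors through the finitely generated nilpotent group $M=\Lambda_1/\gamma_3(\Lambda_1)$, and it is injective on $Z(\Lambda)$. So $Z(\Lambda)$ embeds in $M$, and it is free abelian of finite rank. A finitely generated nilpotent group induces the full profinite topology on each of its subgroups. Hence the completion of $Z(\Lambda)$ is its closure in $\wh M$. This closure is the image of $Z$, so it is procyclic. As $Z(\Lambda)$ is non-trivial, we get $Z(\Lambda)\cong\Z$.

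\smallskip\noindent
\fbox{(2)} If $\Lambda/Z(\Lambda)\cong\Delta$, then by (1) the group $\Lambda$ is a central extension of $\Delta$ by $\Z$, and Proposition \ref{relative} gives $\Lambda\cong H$. The converse is clear.

\smallskip\noindent
\fbox{(3)} If $\Delta$ is profinitely rigid, then so is $H$, by (1) and (2). Conversely, suppose that $H$ is profinitely rigid, and let $\Delta'$ be finitely generated and residually finite with $\wh{\Delta'}\cong\wh\Delta$. The group $\Lambda$ given by Proposition \ref{lift} is isomorphic to $H$, so $\Delta'\cong H/Z(H)=\Delta$.
\end{proof}

\end{document}
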